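\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eid}{\stackrel{d}{=}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\SaS}{S$\alpha$S}
\newcommand{\nt}{\lfloor nt\rfloor}

\begin{document}

\title[A short proof for partial maxima]{A short proof of the functional limit theorem for maxima of long memory stationary symmetric $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Owada and Samorodnitsky showed that the partial maxima of certain long memory stationary $\alpha$-stable processes converge to a power time change of the extremal Fr\'echet process. The convergence holds in the Skorohod $M_1$-topology and, for indicator kernels, in the $J_1$-topology. We give a short proof of their theorem in full. It rests on one inequality: what remains of a stable integral after the largest term of its Poisson series is deleted has a tail of order $x^{-2\alpha}$. A union bound then replaces the stable process, uniformly in time, by a max-stable one. For an indicator kernel the partial maxima of the latter are exactly a time-changed extremal process.
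\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The partial maxima of i.i.d.\ random variables with a regularly varying tail of index $-\alpha$ converge, when normalized and viewed as a function of time, to the \emph{extremal Fr\'echet process}; see Lamperti \cite{L}. This process can be written as
\begin{equation}\label{e:Z}
Z_\alpha(t)=\sup\{z_j:\ t_j\le t\},\qquad t\ge0,
\end{equation}
where $(t_j,z_j)$ are the points of a Poisson random measure on $(0,\infty)^2$ with mean measure $\mathrm{d}t\,\alpha z^{-\alpha-1}\dd z$. (Throughout, a supremum or maximum over the empty set is $0$.) Weak dependence typically changes the limit only by a linear change of time, through the extremal index; see Leadbetter, Lindgren and Rootz\'en \cite{LLR}. Long memory can change both the normalization and the limit.

A standard model for this effect is the stationary symmetric $\alpha$-stable (\SaS) process
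\begin{equation}\label{e:X}
X_k=\int_E f\circ T^k(x)\dd M(x),\qquad k=1,2,\ldots.
\end{equation}
Here $0<\alpha<2$, $M$ is a \SaS\ random measure whose control measure $\mu$ is $\sigma$-finite and infinite, $T$ preserves $\mu$, and $f\in L^\alpha(\mu)$. Samorodnitsky \cite{S} discovered that the partial maxima of a process generated by a conservative flow grow more slowly than $n^{1/\alpha}$, and gave conditions for a Fr\'echet limit. Owada and Samorodnitsky \cite[Theorem 4.1]{OS} proved the functional limit theorem. If $T$ is pointwise dual ergodic and its wandering rate varies regularly with index $\beta\in(1/2,1)$, the limit is a multiple of
\[
Z_{\alpha,\beta}(t)=Z_\alpha(t^\beta),\qquad t\ge0.
\]
For flows generated by Markov chains, Lacaux and Samorodnitsky \cite{LS} extended this to convergence of random sup measures. Samorodnitsky and Wang \cite{SW} and Chen and Samorodnitsky \cite{CS} treated Markov flows with longer memory, and random fields, using intersections of stable regenerative sets.

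The proof in \cite{OS} uses a different series representation of $(X_1,\ldots,X_n)$ for each $n$. It takes from \cite{S} the fact that two Poisson points are rarely large at the same time. It then bounds the finite-dimensional distributions from above and from below, and runs a second truncation argument to obtain $J_1$-convergence. The argument in \cite{LS} follows the same plan as far as finite-dimensional distributions are concerned.

In this paper we prove the theorem of \cite{OS} without these steps. We use one Poisson random measure for the entire process and, \emph{separately for each $k$}, keep only the largest term of the series for $X_k$. The absolute values of the retained terms form a max-stable process $(Y_k)$, and
\begin{equation}\label{e:key}
P\bigl(\bigl||X_k|-Y_k\bigr|>x\bigr)\le \mathrm{const}\cdot x^{-2\alpha}.
\end{equation}
The largest of the first $n$ errors is therefore of order at most $n^{1/(2\alpha)}$. The maxima are of order roughly $n^{\beta/\alpha}$, so the error is negligible when $\beta>1/2$. It is negligible uniformly in time, which takes care of both topologies at once. When $f$ is an indicator, the partial maxima of $(Y_k)$ have exactly the law of $Z_\alpha$ sampled along the wandering rate sequence, and the general case follows by comparison.

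Several ingredients are borrowed. The principle that a single Poisson point decides the maximum is due to \cite{S}. So are the union bound over $k$ and the observation that, for fixed $k$, the terms of the series form a Poisson process whose law does not depend on $k$. Moment bounds for a series with its leading terms removed appear there too, and in Forsstr\"om and Steif \cite{FS}; the estimate behind \eqref{e:key} is a version of these with the endpoint exponent. Stable and max-stable processes with a common kernel were associated, at the level of their laws, by Kabluchko \cite{K} and Wang and Stoev \cite{WS}. Embedding partial maxima in an extremal process is a classical device; see Resnick \cite[Chapter 4]{R}. Our contribution is the uniform coupling that \eqref{e:key} provides, and the proof built on it. No result of \cite{OS} or \cite{S} is used.

Section~\ref{sec:ergodic} recalls the ergodic theory and proves the one fact from it that we need. Section~\ref{sec:poisson} contains the inequality \eqref{e:key} and a remark on time changes of $Z_\alpha$. The theorem is stated and proved in Section~\ref{sec:main}.

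\section{Ergodic theoretical background}\label{sec:ergodic}

We follow Aaronson \cite{A}. Let $T$ be a conservative, ergodic and measure preserving map on a $\sigma$-finite infinite measure space $(E,\mathcal E,\mu)$. Its \emph{dual operator} $\widehat T$ is determined by
$\int \widehat Tg\cdot h\dd\mu=\int g\cdot h\circ T\dd\mu$ for nonnegative measurable $g,h$. The map is \emph{pointwise dual ergodic}, with normalizing sequence $a_n\uparrow\infty$, if
\begin{equation}\label{e:pde}
\frac1{a_n}\sum_{k=1}^n\widehat T^kg\to\int_E g\dd\mu\qquad\text{a.e.}
\end{equation}
for all $g\in L^1(\mu)$. A set $A$ with $0<\mu(A)<\infty$ is a \emph{uniform set} if, for some $g\ge0$ with $\int g\dd\mu=1$, the convergence in \eqref{e:pde} holds in $L^\infty(A)$.

For a measurable set $B$ let $\varphi_B(x)=\inf\{k\ge1:T^kx\in B\}$. If $\mu(B)>0$, then $\varphi_B<\infty$ a.e., since $T$ is conservative and ergodic. The \emph{wandering rate} of $B$ is
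\[
w_n(B)=\mu\Bigl(\bigcup_{k=0}^{n-1}T^{-k}B\Bigr)=\mu(\varphi_B\le n),\qquad n\ge0.
\]
The two expressions agree because $T$ preserves $\mu$. Comparing the first at $n+1$ with the second at $n$ gives, for $\mu(B)<\infty$,
\begin{equation}\label{e:incr}
w_{n+1}(B)-w_n(B)=\mu(B\cap\{\varphi_B>n\}).
\end{equation}

We write $RV_\rho$ for the sequences that vary regularly with index $\rho$. For a nonnegative nondecreasing sequence $(c_n)$ put $\tilde c(s)=(1-s)\sum_{n\ge1}c_ns^n$. Karamata's Tauberian theorem \cite[Section XIII.5, Theorem 5]{F} says that, for $\rho\ge0$ and slowly varying $\ell$,
\begin{equation}\label{e:karamata}
c_n\sim\frac{n^\rho\ell(n)}{\Gamma(1+\rho)}\ \ (n\to\infty)
\quad\Longleftrightarrow\quad
\tilde c(s)\sim\frac{\ell(1/(1-s))}{(1-s)^{\rho}}\ \ (s\uparrow1).
\end{equation}

The next proposition and its proof are standard; see \cite[Section 3.8]{A}. We include the proof for completeness.

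\begin{proposition}\label{p:wandering}
Let $T$ be pointwise dual ergodic with $(a_n)\in RV_{1-\beta}$, $0\le\beta\le1$, and let $A$ be a uniform set. For every measurable $B\subset A$ with $\mu(B)>0$,
\[
w_n(B)\sim\frac{1}{\Gamma(2-\beta)\Gamma(1+\beta)}\,\frac n{a_n}.
\]
In particular, $(w_n(A))\in RV_\beta$ and $w_n(B)\sim w_n(A)$.
\end{proposition}

\begin{proof}
Let $0<s<1$. Telescoping over the successive visits of an orbit to $B$ gives
$\sum_{k\ge1}s^k\bigl[\one_B(1-s^{\varphi_B})\bigr]\circ T^k=s^{\varphi_B}$.
Multiply by the function $g$ that makes $A$ uniform, and integrate:
\[
\int_B\Bigl(\sum_{k\ge1}s^k\widehat T^kg\Bigr)(1-s^{\varphi_B})\dd\mu=\int_Eg\,s^{\varphi_B}\dd\mu\to1\qquad\text{as }s\uparrow1.
\]
The inner sum equals $(1-s)\sum_{n\ge1}s^n\sum_{k\le n}\widehat T^kg$, so it is asymptotic to $\tilde a(s)$ uniformly a.e.\ on $A$. By \eqref{e:incr}, $\int_B(1-s^{\varphi_B})\dd\mu=(1-s)\tilde w(s)/s$, where $w=(w_n(B))$. Hence $(1-s)\tilde a(s)\tilde w(s)\to1$. Now apply \eqref{e:karamata} to $(a_n)$ with $\rho=1-\beta$, and then, in the opposite direction, to $w$ with $\rho=\beta$.
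\end{proof}

\section{Stable integrals and their largest terms}\label{sec:poisson}

Let $0<\alpha<2$ and write $\|g\|_\alpha=(\int|g|^\alpha\dd\mu)^{1/\alpha}$. Fix a strictly positive probability density $h$ with respect to $\mu$. Take three independent sequences: i.i.d.\ symmetric signs $(\epsilon_j)$, the arrival times $(\Gamma_j)$ of a unit rate Poisson process, and i.i.d.\ points $(U_j)$ of $E$ with density $h$. For $g\in L^\alpha(\mu)$ set
\[
\xi_j(g)=\frac{g(U_j)}{(\Gamma_jh(U_j))^{1/\alpha}},\qquad
S(g)=\sum_{j\ge1}\epsilon_j\xi_j(g),\qquad
Y(g)=\sup_{j\ge1}|\xi_j(g)|.
\]
By the LePage representation \cite[Section 3.10]{ST}, the series converges a.s.\ and, jointly in $g$,
\begin{equation}\label{e:lepage}
\int_Eg\dd M\eid C_\alpha^{1/\alpha}S(g),\qquad
C_\alpha=\Bigl(\int_0^\infty x^{-\alpha}\sin x\dd x\Bigr)^{-1}.
\end{equation}

The pairs $(\Gamma_jh(U_j),U_j)$ form a Poisson random measure on $(0,\infty)\times E$ with mean measure $\mathrm{Leb}\times\mu$. Hence the variables $Y(g)$ for functions with disjoint supports are independent. Moreover, the set $\{(r,u):r\le y|g(u)|^\alpha\}$ has measure $y\|g\|_\alpha^\alpha$. So the finite ones among the numbers $|\xi_j(g)|^{-\alpha}$ form a Poisson process on $(0,\infty)$ of constant rate $\|g\|_\alpha^\alpha$. In particular,
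\begin{equation}\label{e:frechet}
P(Y(g)\le\lambda)=\exp\{-\|g\|_\alpha^\alpha\lambda^{-\alpha}\},\qquad\lambda>0.
\end{equation}

\begin{proposition}\label{p:largest}
There is a constant $K_\alpha<\infty$ such that, for all $g\in L^\alpha(\mu)$ and $x>0$,
\[
P\bigl(\bigl||S(g)|-Y(g)\bigr|>x\bigr)\le K_\alpha\|g\|_\alpha^{2\alpha}\,x^{-2\alpha}.
\]
\end{proposition}

\begin{proof}
By homogeneity we may take $\|g\|_\alpha=1$. The nonzero $|\xi_j(g)|$, in decreasing order, are then $\gamma_1^{-1/\alpha}>\gamma_2^{-1/\alpha}>\cdots$, where $(\gamma_j)$ are the arrival times of a unit rate Poisson process. Let $R$ be the series $S(g)$ without its term of largest absolute value, so that $\bigl||S(g)|-Y(g)\bigr|\le|R|$.

Put $\theta=\inf_{j\ge2}\gamma_j/j$. Since $P(\gamma_j<y)\le y^j/j!$ and $j^j\le e^jj!$,
\begin{equation}\label{e:theta}
P(\theta<r)\le\min\Bigl(1,\sum_{j\ge2}(er)^j\Bigr)\le4e^2r^2,\qquad r>0.
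\end{equation}
Given $\mathcal G=\sigma(\Gamma_j,U_j,\,j\ge1)$, the variable $R$ is a series with independent symmetric signs and fixed coefficients. Therefore
\[
E(R^4\mid\mathcal G)\le3\Bigl(\sum_{j\ge2}\gamma_j^{-2/\alpha}\Bigr)^2\le c\,\theta^{-4/\alpha},
\qquad c=3\Bigl(\sum_{j\ge2}j^{-2/\alpha}\Bigr)^2<\infty.
\]
By the conditional Markov inequality and \eqref{e:theta},
\begin{align*}
P(|R|>x)\le E\min\bigl(1,cx^{-4}\theta^{-4/\alpha}\bigr)
&=\int_0^1P\bigl(\theta<(c/u)^{\alpha/4}x^{-\alpha}\bigr)\dd u\\
&\le4e^2c^{\alpha/2}x^{-2\alpha}\int_0^1u^{-\alpha/2}\dd u.
\end{align*}
The last integral is finite because $\alpha<2$.
\end{proof}

We also need to change time in $Z_\alpha$. The following is a special case of the continuity of composition (Whitt \cite[Section 13.2]{W}), and it is easy to see directly.

\begin{proposition}\label{p:time}
Let $\beta>0$, and let $\tau_n:[0,\infty)\to[0,\infty)$ be nondecreasing right continuous functions with $\tau_n(t)\to t^\beta$ for every $t\ge0$. Then $Z_\alpha\circ\tau_n\to Z_{\alpha,\beta}$ a.s.\ in the $J_1$-topology on $D[0,\infty)$.
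\end{proposition}

\begin{proof}
Fix an integer $L\ge1$ and $\varepsilon>0$. By \eqref{e:Z}, a.s.\ $Z_\alpha\vee\varepsilon$ is a step function with finitely many jumps in bounded intervals, and none at $L^\beta$. For each jump time $r>0$ we have $\inf\{t:\tau_n(t)\ge r\}\to r^{1/\beta}$. Thus, for large $n$, the functions $(Z_\alpha\circ\tau_n)\vee\varepsilon$ and $Z_{\alpha,\beta}\vee\varepsilon$ take the same successive values on $[0,L]$, and the jump times of the first converge to those of the second. This is $J_1$-convergence on $[0,L]$. Taking the maximum with $\varepsilon$ moves a nonnegative function by at most $\varepsilon$, so it remains to let $\varepsilon\to0$ and then $L\to\infty$.
\end{proof}

\section{The functional limit theorem for partial maxima}\label{sec:main}

For the kernel $f$ in \eqref{e:X} and $n\ge0$, define
\[
f_n^*=\max_{1\le k\le n}|f\circ T^k|,\qquad b_n=\Bigl(\int_E(f_n^*)^\alpha\dd\mu\Bigr)^{1/\alpha}.
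\]

\begin{theorem}[Owada and Samorodnitsky \cite{OS}]\label{t:main}
Let $T$ be a conservative, ergodic, measure preserving and pointwise dual ergodic map on a $\sigma$-finite infinite measure space $(E,\mathcal E,\mu)$, with normalizing sequence $(a_n)\in RV_{1-\beta}$, $0\le\beta\le1$. Let $\alpha>0$, and let $f\in L^\alpha(\mu)\cap L^\infty(\mu)$ be a nonzero function that vanishes outside a uniform set $A$. Put $w_n=w_n(A)$. Then
\begin{equation}\label{e:bn}
\lim_{n\to\infty}\frac{b_n^\alpha}{w_n}=\|f\|_\infty^\alpha.
\end{equation}
If, in addition, $0<\alpha<2$ and $1/2<\beta<1$, then the process \eqref{e:X} satisfies
\begin{equation}\label{e:main}
\Bigl(\frac1{b_n}\max_{1\le k\le\nt}|X_k|,\ t\ge0\Bigr)\Rightarrow\bigl(C_\alpha^{1/\alpha}Z_{\alpha,\beta}(t),\ t\ge0\bigr)
\end{equation}
in the $M_1$-topology on $D[0,\infty)$. For $f=\one_A$ the convergence also holds in the $J_1$-topology.
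\end{theorem}

\begin{remark}
In \cite{OS} the limit in \eqref{e:bn} is printed as $\|f\|_\infty$. Replacing $f$ by a multiple of itself shows that the exponent $\alpha$ is needed. The misprint does not affect \eqref{e:main}.
\end{remark}

The proof uses two general facts about weak convergence in $D[0,\infty)$.
\begin{enumerate}
\item[(A)] If two sequences of processes differ by a quantity that tends to $0$ in probability uniformly on bounded intervals, then a weak limit of one, in $J_1$ or in $M_1$, is also a weak limit of the other \cite[Theorem 3.1]{B}.
\item[(B)] If processes with nondecreasing paths converge in finite-dimensional distributions to a process that is continuous in probability, then they converge weakly in $M_1$; see \cite[Proposition 2]{AT} or \cite[Corollary 12.5.1]{W}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:main}]
By homogeneity we may assume that $\|f\|_\infty=1$. For $0<y<1$ the set $B_y=\{|f|^\alpha>y\}$ is contained in $A$ and has positive measure, and $\{(f_n^*)^\alpha>y\}=\{\varphi_{B_y}\le n\}$. By Proposition~\ref{p:wandering} and bounded convergence,
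\[
\frac{b_n^\alpha}{w_n}=\int_0^1\frac{w_n(B_y)}{w_n}\dd y\to1.
\]
This is \eqref{e:bn}. In particular $(b_n^\alpha)\in RV_\beta$. Assume from now on that $0<\alpha<2$ and $1/2<\beta<1$.

\smallskip
\emph{Step 1: from sums to largest terms.} By \eqref{e:lepage} we may take $X_k=C_\alpha^{1/\alpha}S(f\circ T^k)$. Since $\|f\circ T^k\|_\alpha=\|f\|_\alpha$, Proposition~\ref{p:largest} and a union bound give, for all $L,\delta>0$,
\begin{equation}\label{e:union}
P\Bigl(\max_{1\le k\le nL}\bigl||S(f\circ T^k)|-Y(f\circ T^k)\bigr|>\delta b_n\Bigr)
\le\frac{K_\alpha L\|f\|_\alpha^{2\alpha}}{\delta^{2\alpha}}\,\frac{n}{b_n^{2\alpha}}.
\end{equation}
This tends to $0$ because $2\beta>1$. Also, $\max_{1\le k\le m}Y(f\circ T^k)=Y(f_m^*)$ by the definition of $Y$. In view of (A), it suffices to prove that
\[
W_n(t):=b_n^{-1}Y\bigl(f^*_{\nt}\bigr),\qquad t\ge0,
\]
converges weakly to $Z_{\alpha,\beta}$ in the required topology.

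\smallskip
\emph{Step 2: indicators.} Let $A_m=\{\varphi_A\le m\}$ and $W_n'(t)=b_n^{-1}Y(\one_{A_{\nt}})$. The sets $A_m$ increase from $A_0=\varnothing$, and $\mu(A_m)=w_m$. Therefore $Y(\one_{A_m})$ is the maximum over $1\le i\le m$ of the independent variables $Y(\one_{A_i\setminus A_{i-1}})$. By \eqref{e:frechet}, these have the same laws as the independent variables $\sup\{z_j:w_{i-1}<t_j\le w_i\}$ formed from the points in \eqref{e:Z}. Hence $(Y(\one_{A_m}),\,m\ge0)\eid(Z_\alpha(w_m),\,m\ge0)$. Since $Z_\alpha$ is self-similar with exponent $1/\alpha$,
\[
W_n'\eid Z_\alpha\circ\tau_n,\qquad\text{where }\tau_n(t)=\frac{w_{\nt}}{b_n^\alpha}\to t^\beta.
\]
By Proposition~\ref{p:time}, $W_n'\Rightarrow Z_{\alpha,\beta}$ in the $J_1$-topology. If $f=\one_A$, then $W_n=W_n'$, and the $J_1$ statement is proved.

\smallskip
\emph{Step 3: general kernels.} We have $f_m^*\le\one_{A_m}$ a.e., so $W_n\le W_n'$ a.s. For $t\ge0$ and $\lambda>0$, \eqref{e:frechet} then gives
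\[
P\bigl(W_n(t)\le\lambda<W_n'(t)\bigr)
=\exp\Bigl\{-\frac{b_{\nt}^\alpha}{\lambda^\alpha b_n^\alpha}\Bigr\}-\exp\Bigl\{-\frac{w_{\nt}}{\lambda^\alpha b_n^\alpha}\Bigr\}\to0,
\]
as both terms tend to $\exp\{-t^\beta\lambda^{-\alpha}\}$. So the finite-dimensional distribution functions of $W_n$ and $W_n'$ differ by $o(1)$. The process $Z_{\alpha,\beta}$ is a.s.\ continuous at each fixed time, and Step 2 therefore shows that $W_n$ converges to it in finite-dimensional distributions. The paths of $W_n$ are nondecreasing, and (B) completes the proof.
\end{proof}

\begin{remark}
The restriction $1/2<\beta<1$ was used only to ensure that $\beta>0$ and $n/w_n^2\to0$. The same proof therefore covers $\beta=1$, and also $\beta=1/2$ when $w_n/\sqrt n\to\infty$. This growth condition is the one given in \cite[Remark 4.2]{S} for one-dimensional convergence. Some restriction is necessary, since for $\beta<1/2$ the limits found in \cite{SW} are not Fr\'echet. (The parameter called $\beta$ there is our $1-\beta$.)
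\end{remark}

\begin{remark}
Step 1 uses nothing about the kernels $f\circ T^k$ except that they have equal norms. Thus every stationary \SaS\ sequence $X_k=\int g_k\dd M$ can be coupled with the max-stable sequence $Y_k=C_\alpha^{1/\alpha}Y(g_k)$ in such a way that
\[
\max_{1\le k\le n}\bigl||X_k|-Y_k\bigr|=O_P\bigl(n^{1/(2\alpha)}\bigr).
\]
The same bound holds for the difference of the maxima of $|X_k|$ and of $Y_k$ over subsets of $\{1,\ldots,n\}$, simultaneously for all subsets. For example, it carries the limit theorem for Fr\'echet vectors in \cite[Section 4]{LS} over to the stable process of that paper when $\beta>1/2$.
\end{remark}

\end{document}
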